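\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Why is convolution not uniformly open?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Draga and Kania that convolutions in the algebras $\ell_1(\mathbb Z_n)$ are not equi-uniformly open and that neither $\ell_1(\mathbb Z)$ nor $\ell_1(\mathbb Q)$ has uniformly open convolution. Uniform openness bounds the norms of idempotents, whereas a long chain of finite subgroups yields an idempotent of large norm. The argument works for real and complex scalars and extends to all infinite Abelian groups, including those of bounded exponent, for which the question had been left open.
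\end{abstract}
\maketitle

\section{Introduction}

The Fourier transform turns convolution on the cyclic group $\mathbb Z_n=\mathbb Z/n\mathbb Z$ into coordinate-wise multiplication in $\mathbb C^n$. For the maximum norm, the latter is uniformly open with constants that do not depend on $n$. Nevertheless, Draga and Kania \cite[Theorem 4.12 and Corollary 4.13]{dk} proved that no constants serve all the algebras $\ell_1(\mathbb Z_n)$ at once, and that convolution is uniformly open neither in $\ell_1(\mathbb Z)$ nor in $\ell_1(\mathbb Q)$.\smallskip

Their proof maps an ultraproduct of cyclic groups onto $\mathbb Q$ with the aid of a theorem of S\k{a}siada, reaches $\mathbb R$ through a further ultrapower, and ends with the fact that invertible elements are not dense in $\ell_1(\mathbb R)$. Again using ultrapowers, Kania and Ma\'slany \cite[Theorem B]{km} ruled out uniform openness for all Abelian groups of unbounded exponent. Recently, Flores \cite{flores} showed that convolution in the complex algebra $\ell_1(G)$ is not even open if $G$ is non-Abelian or has an element of infinite order. In the Abelian case he combines an ultrapower with winding numbers on the two-dimensional torus.\smallskip

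Our first aim is to prove the Draga--Kania theorem (Theorem~\ref{main}) without ultraproducts, topology or Fourier analysis. The proof consists of two short computations. The first, which appears to be new, shows that uniform openness of multiplication in a commutative unital algebra bounds the norms of its idempotents (Lemma~\ref{bound}). The second shows that a chain of $k$ finite subgroups gives an idempotent of norm at least $k/4$ (Lemma~\ref{chain}). No outside result is used in either.\smallskip

Our second aim is to record what else this argument gives. It applies to every infinite Abelian group (Theorem~\ref{abelian}), and so settles the case of bounded exponent that was left open in \cite{km,flores}. It also yields an explicit estimate for every finite Abelian group (Proposition~\ref{rate}). It does not recover Flores's stronger conclusion that convolution in $\ell_1(\mathbb Z)$ is not open (see Remark~\ref{limits}).\smallskip

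Some ingredients are borrowed. Passing to quotients, and testing openness at a pair $(x,0)$ against a multiple of the identity, are ideas from \cite[Lemma 3.1 and Proposition 4.1]{dk}. Alternating sums of Haar measures along a chain of subgroups are a familiar source of idempotents of large norm; for a recent appearance, see \cite[Lemma 5.18]{bgj}.

\section{Preliminaries}

\subsection{Uniformly open multiplication}
Banach algebras may be real or complex, and identity elements are assumed to have norm one. We write $B(x,r)$ for the open ball with centre $x$ and radius $r$. Let us call a pair $(\varepsilon,\delta)$ of positive numbers \emph{admissible} for a Banach algebra $A$ if
$$B(xy,\delta)\subseteq B(x,\varepsilon)\cdot B(y,\varepsilon)\qquad(x,y\in A).$$
As in \cite{dk}, multiplication in $A$ is \emph{uniformly open} if for every $\varepsilon>0$ there is $\delta>0$ such that $(\varepsilon,\delta)$ is admissible. Multiplications in a family of algebras are \emph{equi-uniformly open} if, for every $\varepsilon>0$, one $\delta$ serves the whole family.

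\subsection{Group algebras}
Let $G$ be an Abelian group. With the convolution product, given on the unit vectors by $e_ge_{g'}=e_{g+g'}$, the space $\ell_1(G)$ is a commutative Banach algebra with identity $e_0$. If $N$ is a subgroup of $G$, summation over cosets defines a contractive, surjective homomorphism
\begin{equation}\label{quotient}
h\colon\ell_1(G)\to\ell_1(G/N),\qquad h(e_g)=e_{g+N}\quad(g\in G).
\end{equation}

\section{Norms of idempotents}

We begin with the upper estimate. The idea is that if $(t(1-p)+u)v$ stays bounded for small $u,v$ and large $t$, then $v$ is close to $pv$. Thus $pv$ is small, however large the idempotent $p$ may be.

\begin{lemma}\label{bound}
Let $h\colon A\to C$ be a contractive, surjective homomorphism of unital Banach algebras, where $C$ is commutative. If $(\varepsilon,\delta)$ is admissible for $A$, then $\|p\|\leqslant\varepsilon^2/\delta$ for every idempotent $p\in C$.
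\end{lemma}

\begin{proof}
Fix $t>0$ and $\eta\in(0,\delta)$, and choose $x\in A$ with $h(x)=t(1-p)$. As $\eta1\in B(x\cdot0,\delta)$, there are $a,b\in B(0,\varepsilon)$ with $(x+a)b=\eta1$. The elements $u=h(a)$ and $v=h(b)$ have norm less than $\varepsilon$ and satisfy
\begin{equation}\label{key}
t(v-pv)+uv=\eta1.
\end{equation}
Hence $\|v-pv\|\leqslant(\eta+\varepsilon^2)/t$. On the other hand, multiplying \eqref{key} by $p$ removes the first term and leaves $\eta p=u\cdot pv$. Therefore
$$\eta\|p\|\leqslant\varepsilon\|pv\|\leqslant\varepsilon\Big(\varepsilon+\frac{\eta+\varepsilon^2}{t}\Big).$$
Now let $t\to\infty$ and then $\eta\to\delta$.
\end{proof}

\begin{lemma}\label{chain}
Let $H_1\subsetneq H_2\subsetneq\dots\subsetneq H_k$ be finite subgroups of an Abelian group $G$. Then $\ell_1(G)$ contains a real-valued idempotent of norm at least $k/4$.
\end{lemma}

\begin{proof}
Let $m_j=|H_j|^{-1}\sum_{g\in H_j}e_g$, so that $m_im_j=m_j$ for $i\leqslant j$. Put
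$$p=m_1-m_2+m_3-\dots+(-1)^{k-1}m_k.$$
If $q$ is an idempotent with $m_jq=q$, then $m_j-q$ is an idempotent too. Starting from $m_k$ and working backwards, we see that $p$ is an idempotent.

Each subgroup in the chain has at least twice as many elements as its predecessor. Hence, with $H_0=\varnothing$, the set $H_j\setminus H_{j-1}$ has at least $|H_j|/2$ elements, and at each of its points $g$ we have
$$|p(g)|=\frac1{|H_j|}-\frac1{|H_{j+1}|}+\dots+\frac{(-1)^{k-j}}{|H_k|}\geqslant\frac1{2|H_j|}.$$
So each of these $k$ disjoint sets contributes at least $1/4$ to $\|p\|$.
\end{proof}

\section{The results}

Applying Lemma~\ref{bound} to the homomorphism \eqref{quotient}, and Lemma~\ref{chain} to the group $G/N$, we obtain the following estimate.

\begin{corollary}\label{estimate}
Suppose that a quotient of an Abelian group $G$ contains a strictly increasing chain of $k$ finite subgroups. Then $\delta\leqslant4\varepsilon^2/k$ for every pair $(\varepsilon,\delta)$ admissible for $\ell_1(G)$.
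\end{corollary}

\begin{theorem}[Draga--Kania]\label{main}
Convolutions in $\ell_1(\mathbb Z_n)$ $(n\in\mathbb N)$ are not equi-uniformly open. Moreover, convolution is uniformly open neither in $\ell_1(\mathbb Z)$ nor in $\ell_1(\mathbb Q)$.
\end{theorem}

\begin{proof}
The group $\mathbb Z/2^k\mathbb Z$ contains a chain of subgroups of orders $2,4,\dots,2^k$, and hence so does $\mathbb Q/2^k\mathbb Z$. By Corollary~\ref{estimate}, a pair $(\varepsilon,\delta)$ that is admissible for all the algebras $\ell_1(\mathbb Z_n)$, or for $\ell_1(\mathbb Z)$, or for $\ell_1(\mathbb Q)$, satisfies $0<\delta\leqslant4\varepsilon^2/k$ for every $k$. This is impossible.
\end{proof}

\subsection{Other groups}
The same proof covers all infinite Abelian groups.

\begin{theorem}\label{abelian}
If $G$ is an infinite Abelian group, then convolution in $\ell_1(G)$ is not uniformly open.
\end{theorem}

\begin{proof}
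If some $g\in G$ has infinite order, then for every $k$ the quotient $G/\langle2^kg\rangle$ contains a cyclic subgroup of order $2^k$, and so a chain of $k$ finite subgroups. Otherwise, every finitely generated subgroup of $G$ is finite, and adjoining one new element at a time produces arbitrarily long chains of finite subgroups of $G$. In either case Corollary~\ref{estimate} applies for every $k$.
\end{proof}

\begin{remark}
This completes the classification of groups $G$ for which the complex algebra $\ell_1(G)$ has uniformly open convolution: they are exactly the finite Abelian groups. Indeed, for non-Abelian $G$ convolution is not open \cite[Theorem 1.2]{flores}. For Abelian $G$ of finite order $n$, the algebra is isomorphic to $\mathbb C^n$, where multiplication is uniformly open \cite[Proposition 4.5]{dk}.
\end{remark}

Groups of prime order have no long chains of subgroups. There, large idempotents are supplied by the standard device of random signs. We use Khintchine's inequality with Szarek's constant \cite{szarek}: if $\sigma_1,\dots,\sigma_r$ are independent signs, each equal to $\pm1$ with probability $1/2$, then $\mathbb E|\sum_i\sigma_ia_i|\geqslant(\frac12\sum_ia_i^2)^{1/2}$ for all real $a_1,\dots,a_r$.

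\begin{proposition}\label{rate}
Let $G$ be an Abelian group of finite order $n$. Then $\delta\leqslant4\varepsilon^2/\sqrt n$ for every pair $(\varepsilon,\delta)$ admissible for $\ell_1(G)$. In particular, no infinite subfamily of $\ell_1(\mathbb Z_n)$ $(n\in\mathbb N)$ has equi-uniformly open convolutions.
\end{proposition}

\begin{proof}
Partition the dual group $\widehat G$ into sets $S_1,\dots,S_r$ of the form $\{\chi,\overline\chi\}$. The functions $q_i=n^{-1}\sum_{\chi\in S_i}\chi$ are real-valued, pairwise orthogonal idempotents in $\ell_1(G)$. For $g\in G$, the sum $\sum_{\chi\in\widehat G}\chi(2g)$ equals $0$ or $n$, so
$$\sum_{i=1}^rq_i(g)^2\geqslant\frac1{n^2}\sum_{\chi\in\widehat G}\big(\operatorname{Re}\chi(g)\big)^2=\frac1{n^2}\sum_{\chi\in\widehat G}\frac{1+\operatorname{Re}\chi(2g)}2\geqslant\frac1{2n}.$$
Applying Khintchine's inequality at each $g$ and summing, we get $\mathbb E\|\sum_i\sigma_iq_i\|\geqslant\sqrt n/2$. Every sum $\sum_i\sigma_iq_i$ is a difference of two idempotents, so some idempotent has norm at least $\sqrt n/4$. It remains to apply Lemma~\ref{bound} to the identity map.
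\end{proof}

\begin{remark}\label{limits}
The proof of Lemma~\ref{bound} uses one $\delta$ at pairs $(x,0)$ with $\|x\|$ arbitrarily large, as the definition of uniform openness permits. Mere openness does not bound the idempotents. For example, multiplication in the algebra ${\rm BV}[0,1]$ of functions of bounded variation is open \cite{kt}, although the indicator function of a $k$-element subset of $(0,1)$ has variation $2k$.
\end{remark}

\section{Open problems}
The following questions about openness without uniformity are not settled by our method.
\begin{enumerate}
\item Is there an infinite Abelian torsion group $G$ for which convolution in $\ell_1(G)$ is open? By \cite{flores}, this is the remaining case of a question of Kania and Ma\'slany.
\item Must a commutative, unital Banach algebra with linearly dense idempotents have open multiplication? This was asked in \cite[Section 5]{dk}. By Lemma~\ref{bound}, multiplication cannot be uniformly open unless the idempotents form a bounded set.
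\end{enumerate}

\end{document}
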